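\documentclass[11pt,reqno]{amsart}

\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\rad}{rad}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\eps}{\varepsilon}

\title{Largest coprime matchings between divisor sets and progressions of any length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D(n)$ be the set of positive divisors of $n$.  Alekseyev and Beyer
de Ryke decided when an arithmetic progression of length $\tau(n)$ has a
bijection with $D(n)$ under which paired integers are coprime.  We treat
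progressions $\Pcal$ of every length.  For each $K\ge1$ we give an exact
counting criterion for the existence of a coprime map $\Pcal\to D(n)$
taking no value more than $K$ times.  Their theorem is the case $K=1$,
$|\Pcal|=\tau(n)$.  For all $n$ and $\Pcal$ we then determine the size of
the largest partial coprime matching with an error $O(3^k)$, where $k$
counts the primes $p$ with $p^{p-1}\mid n$.  With the same precision we
find the length at which all of $D(n)$ can be matched into $\Pcal$.  Both
error terms are best possible up to a constant factor, the first even for
$\Pcal=\{1,2,\ldots,\tau(n)\}$.  For almost all $n$ we obtain an exact
formula for the largest matching, valid for every primitive progression.
The main tool is a one-sided sieve inequality for down-sets whose additive
error is independent of the number of sifting primes.
\end{abstract}

\maketitle

\section{Introduction}

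For a positive integer $n$, write $D(n)$ for the set of its positive
divisors and $\rad(n)$ for the product of its prime divisors.  Put
\[
 N:=\tau(n)=|D(n)|,\qquad h_p:=\nu_p(n)+1,
\]
where $\nu_p(n)$ is the exponent of the prime $p$ in $n$.  Throughout,
\[
 \Pcal:=\{a+bt:t=0,1,\ldots,L-1\},\qquad
 a\in\mathbb Z,\quad b,L\in\mathbb Z_{>0},
\]
and $\Pcal$ is \emph{primitive} if $\gcd(a,b)=1$.  Let $c_d(\Pcal)$ be the
number of multiples of $d$ in $\Pcal$.  Intervals such as $[1,L]$ consist
of integers.

A map $\psi$ between sets of integers is \emph{coprime} if
$\gcd(x,\psi(x))=1$ for every $x$.  We write $\beta(n,\Pcal)$ for the
size of a largest coprime matching, that is, of a largest subset of $\Pcal$
with a coprime injection into $D(n)$.  Alekseyev and Beyer de Ryke
\cite[Theorem~1.1]{AB} proved that, when $L=N$,
\begin{equation}\label{eq:AB}
 \beta(n,\Pcal)=N\quad\Longleftrightarrow\quad
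 c_p(\Pcal)\le N/h_p\ \text{ for every prime }p\mid n.
\end{equation}
We remove the restriction $L=N$, and we measure $\beta(n,\Pcal)$ when no
complete matching exists.  The answers involve the quantities
\[
 S:=\prod_{\substack{p^p\mid n\\p\nmid b}}p,\qquad
 R:=\prod_{\substack{p^{p-1}\mid n\\p\nmid b}}p,\qquad k:=\omega(R),
\]
where $\omega$ counts distinct prime factors.  Our first result extends
\eqref{eq:AB} to all lengths and all multiplicities.

\begin{theorem}\label{thm:criterion}
Let $n$ and $K$ be positive integers, and let $\Pcal$ be an arithmetic
progression of any length.  There is a coprime map $\Pcal\to D(n)$ taking
each value at most $K$ times if and only if
\begin{equation}\label{eq:criterion}
 c_d(\Pcal)\le\frac{KN}{\prod_{p\mid d}h_p}
 \qquad\text{for every }d\mid\rad(n).
\end{equation}
If $\Pcal$ is primitive, it suffices to check $d=S$ and $d=S/p$ for the
primes $p\mid S$.
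\end{theorem}

In the remaining theorems $\Pcal$ is primitive.  This loses no generality:
$\beta(n,\Pcal)$ is unchanged if we divide $\Pcal$ by $\gcd(a,b)$ and
remove from $n$ all primes dividing $\gcd(a,b)$.  For $d\mid\rad(n)$ put
$\kappa(d):=\prod_{p\mid d}(h_p-1)$, and define
\begin{equation}\label{eq:F}
 F:=\sum_{d\mid S}\min\left\{\frac{N\kappa(d)}{\prod_{p\mid S}h_p},\
                  \frac{L\varphi(d)}S\right\},
\end{equation}
where $\varphi$ is Euler's function.  Our main result holds with no
hypothesis on $n$ or $L$.

\begin{theorem}\label{thm:largest}
There is an absolute constant $C$ such that, for every positive integer
$n$ and every primitive progression $\Pcal$,
\[
 F-C3^k\le\beta(n,\Pcal)\le F+3^k.
\]
\end{theorem}

For example, if $n=108m$ with $m$ squarefree and coprime to $6$, then
$\beta(n,[1,N])=5N/6+O(1)$.  The error is always at most $N^{o(1)}$,
because $k!\le R\le N$.  It is also bounded on average, since the mean of
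$3^k$ over $n\le x$ is at most $\prod_p(1+2p^{1-p})$.

Theorem~\ref{thm:criterion} decides when every term of $\Pcal$ can be
matched.  The next theorem concerns matching every divisor.  Put
\[
 L_0:=N\prod_{p\mid S}\frac{1-1/h_p}{1-1/p}.
\]

\begin{theorem}\label{thm:threshold}
There is an absolute constant $C$ such that, for every $n$ and every
primitive progression $\Pcal$, a coprime injection $D(n)\to\Pcal$ exists
if $L\ge L_0+C3^k$ and does not exist if $L<L_0-2\cdot3^k$.
\end{theorem}

The order $3^k$ is optimal in both theorems, already for initial intervals.

\begin{theorem}\label{thm:sharp}
Let $k\ge3$, and take $b=1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is an $n$ with $\omega(R)=k$ for which $D(n)$ has no coprime
injection into $[1,L]$ whenever $L<L_0+3^{k-2}-3$.
\item There is an $n$ with $\omega(R)=k$ and
$\beta(n,[1,N])\le F-3^{k-3}+16$.
\end{enumerate}
In both cases one can take $\omega(S)\le3$.
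\end{theorem}

For most $n$ the error can be removed by using exact counts in place of
densities.  Let $\Omega(n)$ count the prime factors of $n$ with
multiplicity, and let $\omega_1(n)$ count the primes with $\nu_p(n)=1$.

\begin{theorem}\label{thm:exact}
There is an absolute constant $C$ such that, if
$\omega_1(n)\ge C\log(\Omega(n)+2)$, then for every primitive progression
$\Pcal$,
\begin{equation}\label{eq:exact}
 \beta(n,\Pcal)=\min_{\Dcal}\Bigl(\#\{e\mid n:\gcd(e,R)\in\Dcal\}
       +\#\{x\in\Pcal:R/\gcd(x,R)\notin\Dcal\}\Bigr),
\end{equation}
where $\Dcal$ runs over the subsets of $D(R)$ that are closed under taking
divisors, including the empty set.
\end{theorem}

The hypothesis holds on a set of density one, since
$\Omega(n)-\omega_1(n)$ has bounded mean and $\Omega(n)\to\infty$ on a set
of density one.  We do not obtain a comparably simple exact formula for
every $n$.  Remark~\ref{rem:examples} shows that \eqref{eq:exact} can fail
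without a hypothesis, and that the natural analogue of \eqref{eq:criterion}
for injections $D(n)\to\Pcal$ is false.

The subject goes back to Newman's conjecture, proved by Pomerance and
Selfridge \cite{PS}, that $[1,N]$ has a coprime bijection with every
interval of length $N$.  Robertson and Small \cite{RS} extended this to
progressions.  Following a question of Recam\'an, McNew and Pomerance
\cite{MP} studied the integers $n$ with $\beta(n,[1,N])=N$ and found their
density.  They call $n$ an \emph{$M$-number} if no prime $p$ has
$p^p\mid n$, and they conjectured that these are exactly the $n$ for which
every primitive progression of length $N$ can be matched with $D(n)$.
This was proved in \cite{AB}, together with \eqref{eq:AB}, by means of a
Vandermonde determinant.

The conditions in \eqref{eq:AB} force $\omega(S)\le1$.  To prove
Theorem~\ref{thm:criterion}, we combine the determinant lemma of
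\cite{AB} with an extension of the partition used there to arbitrary $S$.
Theorems~\ref{thm:largest} and~\ref{thm:threshold} need a different
method, because the sets to be matched are now sifted progressions, to
which the determinant does not apply.  As in \cite{MP}, we test Hall's
condition on sets whose counts of multiples are known up to a fixed error.
Inclusion--exclusion over all primes dividing $n$ gives an error
$3^{\omega(n)}$, which may exceed $N$.  Proposition~\ref{prop:sieve} shows
that the primes with $h_p<p$ leave enough room in Hall's inequalities to
absorb the error they cause, however many they are and however close $h_p$
is to $p$.

Section~\ref{sec:reduction} reduces the problem to intervals, and
Section~\ref{sec:criterion} proves Theorem~\ref{thm:criterion}.  The sieve
inequality occupies Section~\ref{sec:sieve}.  It is applied to matchings in
Section~\ref{sec:largest}, and Section~\ref{sec:sharp} constructs the
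extremal examples.

\section{Reduction to intervals}\label{sec:reduction}

\begin{lemma}\label{lem:reduction}
It suffices to prove Theorems~\ref{thm:criterion}, \ref{thm:largest},
\ref{thm:threshold} and~\ref{thm:exact} for $b=1$.
\end{lemma}

\begin{proof}
The necessity of \eqref{eq:criterion} holds for every $\Pcal$, since
exactly $N/\prod_{p\mid d}h_p$ divisors of $n$ are coprime to $d$.  For
its sufficiency, let $g:=\gcd(a,b)$ and let $n'$ be the largest divisor of
$n$ coprime to $g$.  If $d\mid\rad(n')$, then \eqref{eq:criterion} for
$(n,\Pcal)$ at $d\rad(n/n')$ is \eqref{eq:criterion} for
$(n',g^{-1}\Pcal)$ at $d$.  A coprime map $g^{-1}\Pcal\to D(n')$ induces
one from $\Pcal$ to $D(n)$.  So we may assume in all four theorems that
$\Pcal$ is primitive.

A prime $q\mid\gcd(b,n)$ then divides no term, and in particular no term
is zero if such a prime exists.  Replace $q$ in the factorization of $n$
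by a prime $q'>h_q$ dividing neither $bn$ nor any term, and keep the
exponent.  This preserves the bipartite graph of coprime pairs, the
integers $R$ and $S$, and the multiset of exponents of $n$.  We may thus
assume $\gcd(b,n)=1$.  Finally, choose $c$ with $bc\equiv a\pmod n$.  Then
$\gcd(a+bt,n)=\gcd(c+t,n)$ for all $t$, so $\Pcal$ may be replaced by
$[c,c+L-1]$.
\end{proof}

The next lemma is due to Alekseyev and Beyer de Ryke
\cite[Lemma~2.1 and Theorem~1.2]{AB}.  We recall their argument.

\begin{lemma}\label{lem:AB}
Let $m$ be an $M$-number.  Every arithmetic progression with at most
$K\tau(m)$ terms and common difference coprime to $m$ has a coprime map to
$D(m)$ taking each value at most $K$ times.
\end{lemma}

\begin{proof}
By the last step of the preceding proof, and by cutting into blocks, it is
enough to match an interval of length $\tau(m)$ with $D(m)$.  Let $\zeta_p$
be a primitive $p$th root of unity.  For $x$ in the interval and $e\mid m$,
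the number $\prod_{p\mid e}(\zeta_p^x-1)^{\nu_p(e)}$ is nonzero exactly when
$\gcd(x,e)=1$.  By the binomial theorem, the matrix of these numbers is the
product of $(\lambda_e^x)$ and a unitriangular matrix, where
$\lambda_e:=\prod_p\zeta_p^{\nu_p(e)}$.  The $\lambda_e$ are distinct
because $\nu_p(e)<p$, so the determinant is nonzero by Vandermonde's
formula.  Any nonzero term of its expansion gives a matching.
\end{proof}

\section{Coprime maps from progressions of arbitrary length}
\label{sec:criterion}

The following inequality allows us to handle several primes dividing $S$.
For $p\mid S$ put $t_p:=h_p-p\ge1$.

\begin{lemma}\label{lem:spare}
If $d\mid S$ and $\omega(d)\ge2$, then
$\kappa(d)-\varphi(d)\ge2d\min_{p\mid d}t_p/p$.
\end{lemma}

\begin{proof}
Take distinct primes $p,q\mid d$ and write $d=pqd'$.  Since
$\kappa(d')\ge d'\ge\varphi(d')$,
\[
 \kappa(d)-\varphi(d)\ge d'\bigl(\kappa(pq)-\varphi(pq)\bigr)
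 =d'\bigl(t_pq+t_qp+(t_p-1)(t_q-1)-1\bigr).
\]
It suffices to show that the last factor is at least
$2\min\{t_pq,t_qp\}$.  This is clear if the integers $t_pq$ and $t_qp$
differ.  If they are equal, then $p\mid t_p$ and $q\mid t_q$, so
$(t_p-1)(t_q-1)\ge1$ and the bound holds again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Necessity was noted in the proof of Lemma~\ref{lem:reduction}.  For
sufficiency take $b=1$.  Write $n=n_0m$, where $m$ is the largest divisor
of $n$ coprime to $S$.  Then $m$ is an $M$-number.  With $U:=K\tau(m)$, the
conditions at $S$ and $S/p$ read
\begin{equation}\label{eq:few}
 c_S(\Pcal)\le U,\qquad c_{S/p}(\Pcal)\le h_pU\quad(p\mid S).
\end{equation}
Partition $D(n)$ into the \emph{layers} $vD(m)$, $v\mid n_0$, and call
$\rad(v)$ the type of the layer.  There are $\kappa(d)\ge\varphi(d)$ layers
of each type $d\mid S$.  Consider a progression of at most $U$ terms whose
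common difference divides $S$.  By Lemma~\ref{lem:AB}, those of its terms
that are coprime to $d$ have a coprime map to any one layer of type $d$,
with each value taken at most $K$ times.

Split the first $\min\{L,SU\}$ terms of $\Pcal$ into residue classes modulo
$S$.  Each class has at most $U$ terms.  For $d\mid S$, exactly
$\varphi(d)$ classes satisfy $\gcd(x,S)=S/d$, and we map them to distinct
layers of type $d$.  This finishes the proof if $L\le SU$.

Otherwise let $J$ be the interval of remaining terms.  By \eqref{eq:few},
$c_S(J)=0$ and $c_{S/p}(J)\le t_pU$.  We claim that
\begin{equation}\label{eq:remainder}
 c_{S/d}(J)\le\bigl(\kappa(d)-\varphi(d)\bigr)U\qquad(d\mid S).
\end{equation}
We have just seen this for $\omega(d)\le1$.  If $p\mid d$, then any $d/p$
consecutive multiples of $S/d$ include a multiple of $S/p$.  Hence
\[
 c_{S/d}(J)<(t_pU+1)\frac dp\le2Ud\,\frac{t_p}p,
\]
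and Lemma~\ref{lem:spare} gives \eqref{eq:remainder} for $\omega(d)\ge2$.

Thus the multiples of $S/d$ in $J$ can be cut into at most
$\kappa(d)-\varphi(d)$ progressions of at most $U$ terms and common
difference $S/d$.  Give each of them its own unused layer of type $d$, and
map to that layer the terms with $\gcd(x,S)=S/d$.  Every $x\in J$ is mapped
for exactly one $d$.
\end{proof}

\begin{remark}
To recover \eqref{eq:AB}, let $K=1$ and $L=N$, and assume the conditions at
primes.  They imply $\gcd(a,b,n)=1$, so we may take $\Pcal$ primitive.  If
two primes $p<q$ divided $S$, then $N/h_p\ge h_q>p$ would give
$c_p(\Pcal)\ge\lfloor N/p\rfloor>N/h_p$.  So $S$ is $1$ or a prime, and the
conditions at $S$ and $S/p$ hold.
\end{remark}

\section{A one-sided sieve inequality for down-sets}\label{sec:sieve}

In this section $q_1,\ldots,q_r$ are distinct primes and $h_1,\ldots,h_r$
are integers with
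\[
 2\le h_1\le h_2\le\cdots\le h_r,\qquad h_i<q_i.
\]
Put $Q:=\prod q_i$, $T:=\prod h_i$ and $[i]:=\{1,\ldots,i\}$.  For an
integer $x$ let $f(x):=\{i\in[r]:q_i\nmid x\}$.  Given $Y,E\ge0$, call a
finite set $X$ of integers \emph{$(Y,E)$-regular} if
\[
 \bigl|\#\{x\in X:g\mid x\}-Y/g\bigr|\le E\qquad\text{for every }g\mid Q.
\]

A \emph{down-set} is a family $\Delta$ of subsets of $[r]$ closed under
taking subsets.  It is \emph{full} if $[r]\in\Delta$, and \emph{proper} if
it is neither empty nor full.  Let $\pi$ and $\rho$ be the distributions of
random subsets of $[r]$ that contain each $i$ independently, with
probability $1-1/h_i$ and $1-1/q_i$ respectively.  Thus
\[
 T\pi(\{B\})=w(B):=\prod_{j\in B}(h_j-1)\ge1.
\]
Define
\[
 X(\Delta):=\#\{x\in X:f(x)\in\Delta\},\qquad
 \sigma(\Delta):=\pi(\Delta)-\rho(\Delta).
\]
A sample of $\rho$ can be obtained from a sample of $\pi$ by adding each
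missing index $i$ independently with probability
\begin{equation}\label{eq:coupling}
 1-\frac{h_i}{q_i}\ge\frac1{h_i+1}.
\end{equation}
So $\sigma(\Delta)$ is the probability that the sample starts in $\Delta$
and leaves it.  In particular, $\sigma(\Delta)\ge0$.

\begin{proposition}\label{prop:sieve}
For every $\eps\in(0,1]$ there is a constant $C_\eps$, depending only on
$\eps$, such that for every $(Y,E)$-regular set $X$ and every down-set
$\Delta$,
\begin{equation}\label{eq:sieve}
 X(\Delta)\le Y\rho(\Delta)+\eps(Y+ET)\sigma(\Delta)+C_\eps E.
\end{equation}
\end{proposition}

Empty and full down-sets satisfy $X(\Delta)\le Y\rho(\Delta)+E$.  In the
next three lemmas, therefore, $\Delta$ is proper, $X$ is $(Y,E)$-regular,
and $\sigma:=\sigma(\Delta)$.

Call $(i,B)$ a \emph{boundary pair} if $B\subseteq[r]\setminus[i]$,
$[i-1]\cup B\in\Delta$ and $[i]\cup B\notin\Delta$.  Exactly one boundary
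pair has $B=\emptyset$.  The \emph{weight} of a boundary pair is
\[
 W(i,B):=\left(\frac43\right)^{i-1}\frac{w(B)}{h_i+1}.
\]
We bound $\sigma$ from below by changing one coordinate at a time, as in
the proof of Russo's formula \cite{Russo}.

\begin{lemma}\label{lem:boundary}
With sums taken over the boundary pairs,
\begin{equation}\label{eq:boundary}
 X(\Delta)\le Y\rho(\Delta)+E\sum2^{|B|},\qquad T\sigma\ge\sum W(i,B).
\end{equation}
Moreover,
\begin{equation}\label{eq:relative}
 \sigma\ge\frac{\pi(\Delta)}{(r+1)(h_r+1)},
\end{equation}
and if $h_1\ge3$, then
\begin{equation}\label{eq:crude}
 X(\Delta)\le Y\rho(\Delta)+4ET\sigma+E.
\end{equation}
\end{lemma}

\begin{proof}
For $A\in\Delta$, the chain $A\cup[i]$, $0\le i\le r$, leaves $\Delta$ at
a unique index.  Hence $\Delta$ is the disjoint union, over the boundary
pairs, of the cells
\[
 \Gamma(i,B):=\{A\subseteq[r]:i\notin A,\ A\setminus[i]=B\}.
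\]
Inclusion--exclusion over $B$ counts the $x\in X$ with
$f(x)\in\Gamma(i,B)$ as $Y\rho(\Gamma(i,B))$, with an error at most
$2^{|B|}E$.  This proves the first inequality.

Pass from $\pi$ to $\rho$ by changing the coordinates in increasing order.
At step $i$, the measure of $\Delta$ falls by $1/h_i-1/q_i$ times the
probability that the other coordinates form a set $A$ with $A\in\Delta$ and
$A\cup\{i\}\notin\Delta$.  Keeping only the sets $A=[i-1]\cup B$ gives
\[
 \sigma\ge\sum\left(1-\frac{h_i}{q_i}\right)\pi(\Gamma(i,B))
                \prod_{j<i}\left(1-\frac1{q_j}\right).
\]
Now use \eqref{eq:coupling}.  Since
$T\pi(\Gamma(i,B))=w(B)\prod_{j<i}h_j$ and $h_j(1-1/q_j)\ge4/3$, we obtain
the second inequality in \eqref{eq:boundary}.  Since
$\prod_j(1-1/q_j)\ge\prod_{j=2}^{r+1}(1-1/j)=1/(r+1)$, we also obtain
\eqref{eq:relative}.

If $h_1\ge3$, then $h_j-1\ge\max\{2,(h_i+1)/2\}$ for $j>i$.  Thus
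$2^{|B|}\le4W(i,B)$ when $B\ne\emptyset$, and \eqref{eq:crude} follows.
\end{proof}

We next treat a large number of bounded $h_i$.  The second half of the
proof truncates inclusion--exclusion in the manner of Brun's pure sieve.

\begin{lemma}\label{lem:light}
Fix $\eps\in(0,1]$ and $H\ge2$.  If $h_r\le H$ and $r$ is sufficiently
large in terms of $\eps$ and $H$, then $T\sigma\ge1/2$ and
\eqref{eq:sieve} holds with $C_\eps=1$.
\end{lemma}

\begin{proof}
Put $v:=\lceil2/\eps\rceil$.  We have $T\le H^r$ and
$T\pi(\Delta)\ge|\Delta|$.  A product of $s$ distinct primes is at least
$s!$.

Suppose first that every member of $\Delta$ has at most $r/(2v)$ elements,
and put $G:=\lceil r/2\rceil!$.  For large $r$ we have
$\rho(\Delta)\le|\Delta|/G\le|\Delta|/(2T)$, so
$T\sigma\ge|\Delta|/2\ge1/2$.  Split $\Delta$ into
$\lceil|\Delta|/v\rceil$ groups of at most $v$ members.  The union of a
group has at most $r/2$ elements, so the integers $x$ with $f(x)$ in that
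group have a common divisor $g\mid Q$ with $g\ge G$.  Hence, for large $r$,
\[
 X(\Delta)\le\frac{|\Delta|Y}G+\left(\frac{|\Delta|}v+1\right)E
 \le\frac{2H^r}GY\sigma+\eps ET\sigma+E\le\eps(Y+ET)\sigma+E.
\]

Otherwise $|\Delta|\ge2^{r/(2v)}$, and \eqref{eq:relative} gives, for large
$r$,
\begin{equation}\label{eq:large-slack}
 T\sigma\ge\frac{2^{r/(2v)}}{(r+1)(H+1)}\ge\frac12.
\end{equation}
Let $\chi(x)$ be the indicator of the condition $f(x)\in\Delta$.  It
depends only on $\gcd(x,Q)$, so M\"obius inversion gives
$\chi(x)=\sum_{g\mid\gcd(x,Q)}\alpha_g$ with $|\alpha_g|\le2^{\omega(g)}$.
Put
\[
 s:=\left\lceil\frac r{\sqrt{\log r}}\right\rceil,\qquad
 Z:=\sum_{j\le s}2^j\binom rj=e^{o(r)}.
\]
Let $\chi_0(x)$ be the part of the sum for $\chi(x)$ with $\omega(g)<s$,
and let $u(x)$ count the $g\mid\gcd(x,Q)$ with $\omega(g)=s$.  Always
$|\chi-\chi_0|\le Z$, and $\chi(x)=\chi_0(x)$ if $u(x)=0$.  Therefore
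\[
 \chi\le\chi_0+Zu\le\chi+2Zu.
\]
The middle function is a linear combination of indicators of conditions
$g\mid x$, and the absolute values of its coefficients sum to at most
$2Z^2$.  Over a period, $\chi$ has mean $\rho(\Delta)$ and $u$ has mean at
most $Z/s!$.  Summing the middle function over $X$, we obtain
\[
 X(\Delta)\le Y\rho(\Delta)+\frac{2Z^2}{s!}Y+2Z^2E.
\]
By \eqref{eq:large-slack}, $2Z^2\le\eps T\sigma$ for large $r$.  Also
$s!\ge H^r\ge T$ for large $r$, so $2Z^2/s!\le\eps\sigma$.
\end{proof}

The conclusion survives the addition of any number of further primes.

\begin{lemma}\label{lem:many}
For $\eps\in(0,1]$ and an integer $H\ge12/\eps$, there is an $r_0(H,\eps)$
such that \eqref{eq:sieve} holds with $C_\eps=2$ whenever at least
$r_0(H,\eps)$ indices satisfy $h_i\le H$.
\end{lemma}

\begin{proof}
Let $I:=\{i:h_i\le H\}$ and $J:=[r]\setminus I$.  Subscripts $I$ and $J$
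indicate quantities formed from those indices alone.  For $B\subseteq J$
put
\[
 \Delta_B:=\{A\subseteq I:A\cup B\in\Delta\},\qquad
 X_B:=\{x\in X:f(x)\cap J=B\},
\]
and let $\Delta'$ be the down-set of all $B\subseteq J$ for which
$\Delta_B$ is full.  Changing the coordinates in $I$ from $\pi$ to $\rho$
either after or before those in $J$, we see that $\sigma$ is at least each
of
\begin{equation}\label{eq:three}
 \sum_B\rho_J(\{B\})\sigma_I(\Delta_B),\qquad
 \sum_B\pi_J(\{B\})\sigma_I(\Delta_B),\qquad
 \rho_I(\{I\})\sigma_J(\Delta').
\end{equation}
We estimate the sum
\[
 X(\Delta)-Y\rho(\Delta)
 =\sum_B\bigl(X_B(\Delta_B)-Y\rho_J(\{B\})\rho_I(\Delta_B)\bigr).
\]

By \eqref{eq:crude}, applied to the indices in $J$, the terms with
$B\in\Delta'$ contribute at most $4ET_J\sigma_J(\Delta')+E$.  This also
holds if $\Delta'$ is empty.  Since $T_I\rho_I(\{I\})\ge(4/3)^{|I|}$, the
third bound in \eqref{eq:three} shows that this contribution is at most
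$\frac\eps3ET\sigma+E$ when $|I|$ is large.

Now let $\Delta_B$ be proper.  With respect to the primes indexed by $I$,
the set $X_B$ is $(Y\rho_J(\{B\}),2^{|B|}E)$-regular.  For large $|I|$,
Lemma~\ref{lem:light} gives $T_I\sigma_I(\Delta_B)\ge1/2$ and bounds the
term indexed by $B$ by
\[
 \frac\eps3\bigl(Y\rho_J(\{B\})+2^{|B|}ET_I\bigr)\sigma_I(\Delta_B)
 +2^{|B|}E.
\]
Here $2^{|B|}\le w(B)=T_J\pi_J(\{B\})$.  If $B\ne\emptyset$, then moreover
\[
 2^{|B|}\le\frac2Hw(B)\le\frac\eps3T\pi_J(\{B\})\sigma_I(\Delta_B).
\]
By the first two bounds in \eqref{eq:three}, these terms contribute at most
$\frac\eps3Y\sigma+\frac{2\eps}3ET\sigma+E$ in total.  Adding the two
contributions proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sieve}]
Let $\Delta$ be proper.  Choose positive integers $i_0,H,r_1,H'$, in this
order and depending only on $\eps$, with
\[
 (4/3)^{i_0}\ge8/\eps,\qquad H\ge24i_0/\eps,\qquad r_1\ge r_0(H,\eps),
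 \qquad H'\ge2^{r_1+2}(H+1)/\eps.
\]
By Lemma~\ref{lem:many}, we may assume that fewer than $r_1$ indices have
$h_i\le H$ and fewer than $r_0(H',\eps)$ have $h_i\le H'$.  By
\eqref{eq:boundary}, it is enough to prove
\begin{equation}\label{eq:goal}
 \sum2^{|B|}\le\eps T\sigma+O_\eps(1).
\end{equation}

Call a boundary pair \emph{good} if $W(i,B)/2^{|B|}\ge2/\eps$.  The good
pairs contribute at most $\eps T\sigma/2$ to \eqref{eq:goal}.  They include
the following.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Pairs with $h_i\le H$ and $h_j>H'$ for some $j\in B$.  Fewer than
$r_1$ indices have $h_j=2$, so the ratio is at least
$2^{-r_1}H'/(2H+2)$.
\item Pairs with $h_i>H$ and $|B|\ge2$.  The ratio is at least $H/8$.
\item Pairs with $h_i>H$, $|B|=1$ and $i>i_0$.  The ratio is at least
$(4/3)^{i_0}/4$.
\end{enumerate}
The pairs with $h_i\le H$ not covered by (a) involve only indices with
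$h_j\le H'$, so they contribute $O_\eps(1)$.  The pair with $B=\emptyset$
contributes $1$.

It remains to consider, for each $i\le i_0$ with $h_i>H$, the set $J_i$ of
all $j$ such that $(i,\{j\})$ is a boundary pair.  We claim that
\begin{equation}\label{eq:singletons}
 |J_i|\le H+6T\sigma/H.
\end{equation}
Assume $|J_i|>H$, and let $J'$ consist of the $H$ smallest elements of
$J_i$.  For $j\in J_i\setminus J'$ put $A_j:=[i-1]\cup\{j\}\in\Delta$.

If $A_j\cup\{j'\}\in\Delta$ for some $j'\in J'$, then $(i,\{j',j\})$ is a
boundary pair of weight at least $H/2$.  Different $j$ give different
pairs, so there are at most $2T\sigma/H$ such $j$.

For any other $j$, adding any element of $J'$ to $A_j$ takes it out of
$\Delta$.  We have $H<h_{j'}\le h_j$ for $j'\in J'$.  By
\eqref{eq:coupling}, the probability that the sample of $\pi$ equals $A_j$
and then leaves $\Delta$ is at least
\[
 \frac{h_j-1}T\left(1-\Bigl(1-\frac1{h_j+1}\Bigr)^H\right)
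 \ge\frac{h_j-1}T\cdot\frac H{2(h_j+1)}\ge\frac H{4T}.
\]
These events are disjoint, so there are at most $4T\sigma/H$ such $j$.
This proves \eqref{eq:singletons}.  The remaining pairs therefore
contribute at most $2i_0H+12i_0T\sigma/H\le2i_0H+\eps T\sigma/2$, and
\eqref{eq:goal} follows.
\end{proof}

Taking $\eps=1/6$ and $C_0:=C_{1/6}$ gives the form we shall use.

\begin{corollary}\label{cor:sieve}
If $X$ is $(Y,E)$-regular and $M\ge\max\{Y,ET/2\}$, then every down-set
$\Delta$ satisfies
\[
 X(\Delta)\le M\pi(\Delta)-\tfrac12M\sigma(\Delta)+C_0E.
\]
\end{corollary}

\section{The largest coprime matching}\label{sec:largest}

Let $b=1$, and write the largest divisor of $n$ coprime to $R$ as
$\prod_{i=1}^rq_i^{h_i-1}$ with $2\le h_1\le\cdots\le h_r$.  Then
$h_i<q_i$, so the notation of Section~\ref{sec:sieve} applies.  For
$d\mid R$ put
\[
 X_d:=\{x\in\Pcal:\gcd(x,R)=R/d\},\qquad Y_d:=\frac{L\varphi(d)}R,\qquad
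 E_d:=2^{\omega(d)},\qquad M_d:=\kappa(d)T.
\]
By inclusion--exclusion, $X_d$ is $(Y_d,E_d)$-regular.  Exactly $M_d$
divisors $e$ of $n$ have $\gcd(e,R)=d$.  Since $h_p\ge p$ for $p\mid R$,
the ratio $M_d/Y_d$ does not decrease when $d$ is replaced by a multiple,
and
\begin{equation}\label{eq:M-large}
 M_d\ge\varphi(d)T\ge E_dT/2.
\end{equation}
Also $\sum_dE_d=3^k$, $\sum_dM_d=N$ and $\sum_dY_d=\sum_d|X_d|=L$.

A system of down-sets $(\Delta_d)_{d\mid R}$ is \emph{nested} if
$\Delta_{d'}\subseteq\Delta_d$ whenever $d\mid d'$.

\begin{lemma}\label{lem:hall}
With the maximum taken over nested systems,
\begin{equation}\label{eq:hall}
 L-\beta(n,\Pcal)=\max\sum_{d\mid R}
      \bigl(X_d(\Delta_d)-M_d\pi(\Delta_d)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
By the defect form of Hall's theorem \cite{Ore}, the left side is the
maximum of $|Z|-|\mathcal N(Z)|$ over $Z\subseteq\Pcal$, where
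$\mathcal N(Z)$ is the set of divisors coprime to some element of $Z$.  A
divisor $e$ with $\gcd(e,R)=d$ is coprime to $x\in X_{d'}$ exactly when
$d\mid d'$ and $\{i:q_i\mid e\}\subseteq f(x)$.

For a nested system, the set $Z:=\bigcup_d\{x\in X_d:f(x)\in\Delta_d\}$
therefore has $|\mathcal N(Z)|\le\sum_dM_d\pi(\Delta_d)$.  Conversely,
given $Z$, let $\Delta_d$ consist of all subsets of the sets $f(x)$ with
$x\in Z\cap X_{d'}$ and $d\mid d'$.  This system is nested, and it
satisfies $|Z|\le\sum_dX_d(\Delta_d)$ and
$|\mathcal N(Z)|=\sum_dM_d\pi(\Delta_d)$.
\end{proof}

If $\Dcal\subseteq D(R)$ is closed under taking divisors, we may take
$\Delta_d$ full for $d\in\Dcal$ and empty otherwise.  This gives
\begin{equation}\label{eq:cover}
 \beta(n,\Pcal)\le\sum_{d\in\Dcal}M_d+\sum_{d\notin\Dcal}|X_d|.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:largest}]
For $g\mid R/S$ we have $\kappa(g)=\varphi(g)$, and these values sum to
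$R/S$.  Consequently
\[
 \sum_{d\mid R}\min\{M_d,Y_d\}=\frac RS\sum_{d\mid S}\min\{M_d,Y_d\}=F.
\]
The upper bound follows from \eqref{eq:cover} with $\Dcal=\{d:M_d<Y_d\}$.
For the lower bound, \eqref{eq:M-large} allows us to apply
Corollary~\ref{cor:sieve} to $X_d$ with $M=\max\{M_d,Y_d\}$.  For every
down-set $\Delta$ it gives
\[
 X_d(\Delta)-M_d\pi(\Delta)\le\max\{Y_d-M_d,0\}+C_0E_d.
\]
Substitution in \eqref{eq:hall} yields $L-\beta(n,\Pcal)\le L-F+C_03^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
We have $L_0=RM_R/\varphi(R)$.  A coprime injection $D(n)\to\Pcal$ sends
the multiples of $R$ into $X_R$.  Hence $M_R\le L\varphi(R)/R+2^k$, and so
$L\ge L_0-2^kR/\varphi(R)\ge L_0-2\cdot3^k$.

For the converse, put $C_1:=2(C_0+1)$ and fix $r_2\ge1$ such that
$2^r\ge18C_1(r+1)$ for all $r>r_2$.  Suppose that $L\ge L_0+t$, where
$t:=2^{r_2}C_13^k$.  Since $M_d/\varphi(d)\le L_0/R$, we have
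$Y_d\ge M_d+t\varphi(d)/R$.  By \eqref{eq:hall}, it suffices to show that
$\sum_ds_d\ge0$ for every nested system, where
\[
 s_d:=|X_d|-X_d(\Delta_d)-M_d\bigl(1-\pi(\Delta_d)\bigr).
\]
If $\Delta_d$ is full, then $s_d=0$.  The other $d$ form a set $\mathcal U$
closed under taking multiples within $D(R)$.  For $d\in\mathcal U$,
Corollary~\ref{cor:sieve} with $M=Y_d\ge\varphi(d)T$ gives
\[
 s_d\ge\frac{\varphi(d)}R
   \Bigl[t\bigl(1-\pi(\Delta_d)\bigr)+\tfrac12RT\sigma(\Delta_d)\Bigr]
   -(C_0+1)E_d.
\]

The quantity in square brackets is at least $C_13^k$.  Since
$1-\pi(\Delta_d)\ge\pi(\{[r]\})\ge2^{-r}$, its first term suffices if
$r\le r_2$ or $\pi(\Delta_d)\le1/2$.  Otherwise \eqref{eq:relative},
together with $T/(h_r+1)\ge2^r/3$ and $R\ge2\cdot3^{k-1}$, shows that its
second term is at least $3^k2^r/(18(r+1))\ge C_13^k$.

The numbers $\varphi(d)/R$ and $E_d/3^k$ are the distributions of random
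divisors of $R$ that contain each prime $p\mid R$ independently, with
probability $1-1/p$ and $2/3$ respectively.  If $R$ is even, lowering $2/3$
to $1/2$ at $p=2$ multiplies the probability of $\mathcal U$ by at least
$3/4$.  Raising $2/3$ to $1-1/p$ at the odd primes cannot decrease it.
Hence
\[
 \sum_{d\in\mathcal U}E_d\le2\cdot3^k\sum_{d\in\mathcal U}\frac{\varphi(d)}R,
\]
and $\sum_ds_d\ge0$ follows from the choice of $C_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
By \eqref{eq:cover}, $\beta(n,\Pcal)$ is at most the minimum in
\eqref{eq:exact}, and this minimum is at most $L$.  The largest $M$-number
dividing $n$ has $RT$ divisors.  So if $L\le RT$, then Lemma~\ref{lem:AB}
gives $\beta(n,\Pcal)=L$, and we are done.

Let $L>RT$.  We claim that
\begin{equation}\label{eq:domination}
 X_d(\Delta)\le|X_d|\,\pi(\Delta)
\end{equation}
for every $d\mid R$ and every down-set $\Delta$, which we may take to be
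proper.  Since $Y_d\ge\varphi(d)T\ge E_dT/2$, Corollary~\ref{cor:sieve}
gives
\[
 X_d(\Delta)\le|X_d|\,\pi(\Delta)
      +E_d\bigl(C_0+1-\tfrac14T\sigma(\Delta)\bigr).
\]
We may therefore assume $T\sigma(\Delta)\le4(C_0+1)$.  By
\eqref{eq:relative},
\[
 T\pi(\Delta)\le u:=4(C_0+1)(\Omega(n)+2)^2.
\]
Let $A\in\Delta$.  As all subsets of $A$ lie in $\Delta$, we have
$2^{|A|}\le\prod_{i\in A}h_i\le u$.  At least $\omega_1(n)-1-|A|$ indices
$i\notin A$ have $h_i=2$, and for these $q_i/h_i\ge3/2$.  Thus
\[
 g:=\prod_{i\notin A}q_i
 \ge\frac Tu\left(\frac32\right)^{\omega_1(n)-1-|A|}
 \ge\frac T{u^2}\left(\frac32\right)^{\omega_1(n)-1}\ge2T,
\]
provided that $C$ is large enough.  The set $X_d$ is a disjoint union of
progressions of common difference $R$, each of some length $\ell\ge T$.
Such a progression contains at most $\lceil\ell/(2T)\rceil\le\ell/T$
multiples of $g$.  So at most $|X_d|/T\le|X_d|\,\pi(\{A\})$ elements of
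$X_d$ have $f(x)=A$.  Summing over $A$ proves \eqref{eq:domination}.

For any nested system, the sum in \eqref{eq:hall} is now at most
\[
 \sum_d\bigl(|X_d|-M_d\bigr)\pi(\Delta_d)
 =\int_0^1\sum_{d\in\Dcal_\theta}\bigl(|X_d|-M_d\bigr)\,d\theta,
 \qquad\Dcal_\theta:=\{d:\pi(\Delta_d)>\theta\}.
\]
Each $\Dcal_\theta$ is closed under taking divisors, so the integrand is at
most $L$ minus the minimum in \eqref{eq:exact}.  Lemma~\ref{lem:hall}
completes the proof.
\end{proof}

\section{Sharpness of the error terms}\label{sec:sharp}

Lehmer \cite{Lehmer} observed that, when all prime factors of a squarefree
$d$ are congruent to $3$ modulo $4$, the number of integers up to $d/4$
coprime to $d$ differs from $\varphi(d)/4$ by $2^{\omega(d)-2}$.  The sign
alternates with $\omega(d)$.  We use auxiliary primes to make all the signs
agree.  Below, $\mu$ is the M\"obius function.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
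Let $k\ge2$, and let $R$ be a product of $k$ distinct primes congruent to
$3$ modulo $4$, among them $3$ and $7$.  Fix an odd $r\ge k$.  Choose primes
$q_1<\cdots<q_r$ congruent to $1$ modulo $4$ with
\[
 q_{j+1}>14rRT_j\quad(0\le j<r),\qquad\text{where }
 T_j:=\prod_{i\le j}(q_i-2).
\]
Put
\[
 n:=3^3\,7^7\prod_{p\mid R/21}p^{p-1}\prod_{i=1}^rq_i^{q_i-3}.
\]
Then $R$ has its usual meaning, $S=21$, $h_i=q_i-2$ and $T=T_r$.  Moreover
\[
 N=\tfrac{32}{21}RT,\qquad L_0=\tfrac74RT,\qquad
 M_d=\tfrac74\varphi(d)T\quad(21\mid d\mid R).
\]

Take $\Pcal=[1,L]$ with $L:=\lfloor L_0\rfloor$.  For $21\mid d\mid R$, put
$j:=r-\omega(d)$ and let $\Delta_d$ consist of the subsets of $[j]$.  For
the other $d$, let $\Delta_d$ be full.  This system is nested.

Let $21\mid d$, and put $g:=q_{j+1}\cdots q_r$, $\xi:=L_0/(Rg)$ and
$\xi_0:=7T_j/4$.  Then $M_d\pi(\Delta_d)=\varphi(d)\xi_0$, while
$X_d(\Delta_d)$ counts the positive integers up to $d\xi$ that are coprime
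to $d$.  Thus
\[
 X_d(\Delta_d)=\sum_{v\mid d}\mu(d/v)\lfloor v\xi\rfloor.
\]
Since $\xi=\xi_0\prod_{i>j}(1-2/q_i)$, the growth of the $q_i$ gives
$0\le\xi_0-\xi<1/(4R)$.  For $v\mid d$ we have
$7T_jv\equiv(-1)^{j+1}\mu(v)\pmod4$, and therefore
\[
 \lfloor v\xi\rfloor=\lfloor v\xi_0\rfloor
 =v\xi_0-\frac12-\frac{(-1)^j\mu(v)}4.
\]
As $(-1)^j\mu(d)=(-1)^r=-1$, it follows that
$X_d(\Delta_d)=\varphi(d)\xi_0+2^{\omega(d)-2}$.  Hence
\begin{equation}\label{eq:excess}
 \sum_{21\mid d\mid R}\bigl(X_d(\Delta_d)-M_d\pi(\Delta_d)\bigr)=3^{k-2}.
\end{equation}

At most $\frac47L_0+2=RT+2$ terms are coprime to $21$, and exactly $RT$
divisors of $n$ are multiples of $21$.  So the remaining $d$ contribute at
least $L-N-2$ to the sum in \eqref{eq:hall}, and
\[
 \beta(n,[1,L])\le N-3^{k-2}+2.
\]
Each additional term increases $\beta$ by at most $1$.  This proves (i).

For (ii), choose a prime $p>n$ and put $h:=\lceil pL/N\rceil$,
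$n^*:=np^{h-1}$ and $N^*:=\tau(n^*)=hN$.  Then $h>p$ and
$L\le N^*/p<L+1$.  For $n^*$, the integers $R$ and $S$ become $Rp$ and
$21p$.  Let $F^*$ be the sum \eqref{eq:F} for $n^*$ and $[1,N^*]$, and
write its term indexed by $d\mid21p$ as $\min\{M_d^*,Y_d^*\}$, with the
entries in the same order.  For $d\mid21$,
\[
 M_d^*=\frac{dRT}{21},\qquad Y_d^*=\frac{\varphi(d)}{21}\cdot\frac{N^*}p.
\]
Thus $Y_d^*>M_d^*$ for $d=1,3,7$, and $Y_{21}^*<M_{21}^*+1$.  Also
$Y_{21p}^*<M_{21p}^*$, since $h>p$.  The ratio $M_d^*/Y_d^*$ increases
under taking multiples, so
\[
 \Dcal:=\{d\mid21p:Y_d^*>M_d^*,\ d\ne21\}
\]
is closed under taking divisors.  It satisfies
$\sum_{d\in\Dcal}(Y_d^*-M_d^*)\ge N^*-F^*-1$ and
$\sum_{d\in\Dcal}2^{\omega(d)}\le15$.

Let $Z\subseteq[1,L]$ be the set of terms counted in \eqref{eq:excess}, and
consider the disjoint union
\[
 Z^*:=pZ\cup\{x\in[1,N^*]:21p/\gcd(x,21p)\in\Dcal\}.
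\]
It has at least $|Z|+\sum_{d\in\Dcal}Y_d^*-15$ elements.  Let $e\mid n^*$
be coprime to one of them.  Either $\gcd(e,21p)\in\Dcal$, or
$21\mid e\mid n$ and $e$ is coprime to an element of $Z$.  By
\eqref{eq:excess}, there are at most
$\sum_{d\in\Dcal}M_d^*+|Z|-3^{k-2}$ such $e$.  Therefore
\[
 \beta(n^*,[1,N^*])\le F^*-3^{k-2}+16.
\]
Since $\omega(Rp)=k+1$, this is (ii) with $k+1$ in place of $k$.
\end{proof}

\begin{remark}\label{rem:examples}
Two small examples rule out the simplest exact statements.

Let $n=3^3\cdot11^9$ and $\Pcal=[11,55]$.  Here $R=3$, and the minimum in
\eqref{eq:exact} is $40=N$.  But $27$ divisors are multiples of $33$, while
only $26$ terms are coprime to $33$.  So \eqref{eq:exact} fails.

A coprime injection $D(n)\to\Pcal$ requires that at least $\tau(n/d)$ terms
be coprime to $d$, for every $d\mid\rad(n)$.  These conditions are not
sufficient.  Let $n=2\cdot3^2\cdot5^6$ and $\Pcal=[6,49]$.  For
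$d=1,2,3,5,6,10,15,30$, the values of $\tau(n/d)$ are
$42,21,28,36,14,18,24,12$, and the numbers of terms coprime to $d$ are
$44,22,29,36,15,18,24,13$.  Yet $30$ divisors are divisible by $10$ or by
$15$, and only $29$ terms are coprime to at least one of $10$ and $15$.
\end{remark}

\end{document}
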